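# Convergence and divergence of homotopy series solutions to the sixth-order Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which solutions of the Boussinesq equation lead a convergent homotopy series for the sixth-order Boussinesq equation. They are exactly the polynomials of degree at most two in $x$. Every other holomorphic solution gives factorial divergence, whatever the auxiliary parameter and the integration constants. In particular, the Painlevé IV and traveling wave series of Jiao, Gao and Lou with non-polynomial leading term converge on no interval. We find the late terms in terms of the nearest poles and one universal constant. We then give another homotopy model whose series converges to an exact local solution for every Boussinesq solution and every nonzero perturbation parameter. For small parameter its ratio of convergence is exponentially small, and the exponent in the resulting error bound is sharp.

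## 1 Introduction

Few nonlinear wave equations can be solved in closed form, and series solutions are often used instead. Approximate symmetry methods [2, 3] construct such series by combining Lie group theory with a perturbation expansion. The homotopy analysis method [4] expands in an artificial parameter and adds an auxiliary parameter intended to control convergence.

Jiao, Gao and Lou [1] joined these ideas and, extending [5], applied them to
$$u_{tt}+u_{xx}+(u^2)_{xx}+u_{xxxx}=\mu u_{xxxxxx}.\tag{1}$$
They obtained series of Painlevé IV type and of traveling wave form. From plots of three terms they concluded that the traveling wave series has a region of convergence, which widens as the auxiliary parameter $\theta$ increases to $1$. Zhang [6] showed that homotopy series of this kind are linear transforms of ordinary perturbation series. Neither paper proves convergence or divergence.

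More is known about solitary waves, which satisfy the same ordinary differential equation as those of the fifth-order KdV equation. Their expansions beyond all orders were studied in [7–9], and the factorial-over-power ansatz for late terms is described in [10]. Rigorous results on these waves and the associated Stokes constant are given in [11–14]. Those rigorous results concern ordinary differential equations and particular solutions.

Here we treat every holomorphic solution of the Boussinesq equation, with no symmetry assumption.

- Theorem 1 gives the asymptotic form of the late terms.
- Theorem 2 classifies the leading terms of convergent series.
- Theorem 3 applies this to both reductions of [1] and corrects the conclusion drawn there.
- Theorem 4 supplies a homotopy series that does converge, for every $\mu\ne0$.

The one deep result we import is Domrin's theorem on meromorphic continuation [15, 16].

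## 2 Basic notions

The variables $x,t$ are complex, and $\mu\neq0$, $\theta\ne1$. The shift $v=u+\frac12$ turns (1) into
$$\mathcal A(v):=\mathcal H_0(v)-\mu\partial_x^6v=0,\qquad \mathcal H_0(v)=v_{tt}+(v^2)_{xx}+v_{xxxx}.$$
The homotopy model of [1], with embedding parameter $q$, is
$$\mathcal H_0(v)=\nu\,\partial_x^6v,\qquad \nu=\frac{\mu(1-\theta)q}{1-\theta q}.\tag{2}$$

**Definition 1.** *Homotopy series.* A homotopy series is a formal series $u=\sum_{k\ge0}u_kq^k$, with coefficients holomorphic on a common domain $\Omega\subset\mathbb C^2$, such that $u+\frac12$ solves (2).

Re-expanding as $v=\sum v_k\nu^k$ gives the approximate equations
$$\partial_x^4v_k+\partial_x^2\sum_{i=0}^kv_iv_{k-i}+R_kv_k=\partial_x^6v_{k-1},\qquad R_k=\partial_t^2,\quad v_{-1}=0.\tag{3}$$
Here $v_0=u_0+\frac12$ and, as in [6],
$$u_k=\sum_{j=1}^k\binom{k-1}{j-1}\theta^{k-j}\big(\mu(1-\theta)\big)^jv_j\qquad(k\ge1).\tag{4}$$
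The inverse of (4) has the same binomial form.

**Definition 2.** *Subfactorial sequence.* A sequence $f_k$ is subfactorial on a set $E$ if, for every $\varepsilon>0$, $\sup_E|f_k|\le C_\varepsilon\varepsilon^k(2k)!$.

This property is preserved by shifts of $k$, geometric factors, Cauchy products, and the transform (4) and its inverse. Suppose a homotopy series converges for some $q\neq0$ at every point of an open set or an interval. By Baire's theorem its terms are uniformly bounded on a smaller one, so $u_k$ is subfactorial there.

**Definition 3.** *Pole condition.* The function $v_0$ satisfies the pole condition at $(x_0,t_0)$, with radius $d>0$ and $J\ge0$ poles, if
$$v_0+6\sum_{j=1}^Jz_j^{-2},\qquad z_j=\chi_j(t)-x,$$
extends holomorphically to a neighborhood of $\{|x-x_0|\le d\}\times\{t_0\}$. The $\chi_j$ are holomorphic near $t_0$, and the $\chi_j(t_0)$ are distinct points of the circle $|x-x_0|=d$.

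The condition always holds with $J=0$ and small $d$.

Assume the pole condition and put $X=x-x_0$, $T=t-t_0$. Fix $d_1>d$ close to $d$, and a small $\tau>0$. Call a function *regular* if it is holomorphic near $\{|X|\le d_1,\ |T|\le\tau\}$. Write $f\ll F$ if the Taylor coefficients of $f$ at $X=T=0$ are bounded in modulus by those of $F$. For a large constant $\kappa\ge d_1/\tau$ and $s\ge1$, set
$$Z=X+\kappa T,\qquad \Phi_s=\Gamma(s)(d-Z)^{-s}.$$
With $B$ the beta function,
$$\partial_x\Phi_s=\Phi_{s+1},\quad \partial_t\Phi_s=\kappa\Phi_{s+1},\quad \Phi_r\Phi_s=B(r,s)\Phi_{r+s},\quad \Phi_s\ll\frac ds\Phi_{s+1}.\tag{5}$$
Also $\Phi_s\ll C\Phi_{s'}$ for $s<s'$. We need two further facts.

First, a regular function $\varphi$ satisfies $\varphi\ll C(1-Z/d_1)^{-1}$. Since $Z\Phi_s\ll d\,\Phi_s$, it follows that $\varphi\Phi_s\ll C\Phi_s$.

Second, $z_j^{-1}\ll\Phi_1$. Indeed, for some $\kappa_0$,
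$$z_j^{-1}\ll\Big(d-X-\frac{\kappa_0T}{1-T/\tau}\Big)^{-1}.$$
For $m\geq1$ the coefficient of $T^m$ on the right is
$$\sum_{l=1}^m\binom{m-1}{l-1}\frac{\kappa_0^l\,\tau^{l-m}}{(d-X)^{l+1}}\ll\frac{(\kappa_0+d/\tau)^m}{(d-X)^{m+1}},$$
so it suffices to take $\kappa\ge\kappa_0+d/\tau$.

## 3 Homotopy series solutions to the sixth-order Boussinesq equation

### 3.1 Late terms

This subsection uses only the following property of $R_k$.

**(R)** The operator $R_k$ has order at most two and regular coefficients. Moreover $y\ll\Phi_{2k+2}$ implies $R_ky\ll C\Phi_{2k+4}$, with $C$ independent of $k$.

The results therefore also hold in one variable, with $T$ absent, for any $R_k$ satisfying (R).

Define $\Lambda_0=6$ and
$$\Lambda_k=\Lambda_{k-1}+\sum_{i=0}^kB(2i+2,2k-2i+2)\Lambda_i\Lambda_{k-i}\qquad(k\ge1).\tag{6}$$
The coefficient of $\Lambda_k$ on the right is $12/((2k+2)(2k+3))<1$. Hence the sequence is well defined, positive and increasing. The numbers $(2k+1)!\Lambda_k$ begin $6,\ 90,\ 2790,\ 148986$.

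Equation (6) says that the functions
$$w_{j,k}=-\Lambda_k(2k+1)!\,z_j^{-2k-2}$$
solve (3) with $R_k$ omitted. This is the known inner recursion of the fifth-order KdV problem [7, 8].

**Lemma 1.** *Let $L>0$, and let $A_k\ge0$ satisfy*
$$\Big(1-\frac L{k^2}\Big)A_k\le2k(2k+1)A_{k-1}+\frac1{4k^2}\sum_{i=1}^{k-1}A_iA_{k-i}\qquad(k\ge1).$$
*Then $A_k=O((2k+1)!)$.*

*Proof.* For a constant $G$ to be chosen, put
$$G_k=\max\{G,\ (2k+2)(2k+3)+8L+20\},\qquad H_k=\frac{G_1\cdots G_k}{(k+1)^2}.$$
Since $G_k$ is nondecreasing,
$$\sum_{i=1}^{k-1}H_iH_{k-i}\le G_1\cdots G_k\sum_{i=1}^{k-1}\frac1{(i+1)^2(k-i+1)^2}\le6H_k.$$
There is $k_0\ge2$, independent of $G$ and with $k_0^2>L$, such that for $k\ge k_0$
$$2k(2k+1)\frac{H_{k-1}}{H_k}\le\frac{4k^2+10k+10}{4k^2+10k+8L+26}\le1-\frac{L+2}{k^2}.$$
Choose $G$ so that $A_k\le H_k$ for $1\le k<k_0$. The two displayed estimates then give $A_k\le H_k$ for all $k\ge1$ by induction. Finally, $\prod_k G_k/((2k+2)(2k+3))$ converges, so $H_k=O((2k+1)!)$. ∎

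Applied to $A_k=(2k+1)!\Lambda_k$, the lemma shows that
$$\Lambda:=\lim_{k\to\infty}\Lambda_k$$
is finite and positive. Up to normalization, $\Lambda$ is the Stokes constant of [7, 8, 14], whose nonvanishing is known.

**Lemma 2.** *Assume the pole condition and let $s>3$. Suppose that*
$$\partial_x^4y+2\partial_x^2(v_0y)+R_ky=f\ll C\Phi_{s+4},$$
*and that $\partial_x^ny(x_0,t)$, $n\le3$, are holomorphic near $|T|\le\tau$. Then $y\ll C'\Phi_s$ for some $C'$.*

*Proof.* Put $\pi_j=\prod_{i\ne j}z_i^2$ and $y_j=\pi_jy$. The partial fraction expansion of $\prod_jz_j^{-2}$ gives regular $\varphi_j$ with $\sum\varphi_j\pi_j=1$. Thus $y=\sum\varphi_jy_j$.

The function $\pi_j(v_0+6z_j^{-2})$ is regular, so multiplying the equation by $\pi_j$ gives
$$\partial_x^4y_j=12\,\partial_x^2(z_j^{-2}y_j)+\pi_jf+E_j .$$
Here $E_j$ is a linear combination, with regular coefficients, of $v_0y$, $\partial_x(v_0y)$ and derivatives of $y$ of order at most three. If $J=0$, use $y$ itself and omit the first term on the right.

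Suppose that the derivatives of all $y_j$ of total order less than $\ell$ at the origin are bounded by those of $C'\Phi_s$. Since $v_0\ll C\Phi_2$, the derivatives of $E_j$ of order $\ell-4$ are bounded by those of $CC'\Phi_{s+3}$. For $n+m=\ell$ and $n\ge4$, the rules (5) and $z_j^{-2}\ll\Phi_2$ give
$$|\partial_x^n\partial_t^my_j(0)|\le\Big(C+\frac{12C'}{s(s+1)}+\frac{CC'}{\ell}\Big)\partial_x^n\partial_t^m\Phi_s(0),$$
with $C$ independent of $C'$ and $\ell$.

Because $s(s+1)>12$, the bracket is at most $C'$ once $\ell$ and $C'$ are large. Enlarging $C'$ covers the finitely many smaller $\ell$. It also covers $n\le3$, by Cauchy's estimates in $t$. This closes the induction on $\ell$. ∎

**Lemma 3.** *Assume the pole condition. Let $v_k$ solve (3), with $\partial_x^nv_k(x_0,t)$, $n\le3$, holomorphic near $|T|\le\tau$. Put $w_k=\sum_jw_{j,k}$. Then*
$$r_k:=v_k-w_k\ll C_k\Phi_{2k+3/2}.$$

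*Proof.* The function $r_0$ is regular. For $k\ge1$, subtracting the equations for the $w_{j,k}$ from (3) gives
$$\partial_x^4r_k+2\partial_x^2(v_0r_k)+R_kr_k=\partial_x^6r_{k-1}-R_kw_k-\partial_x^2\Big[S_k+2r_0w_k+\sum_{i=1}^{k-1}(2w_i+r_i)r_{k-i}\Big],$$
where $S_k=\sum_{i=0}^k\sum_{j\ne j'}w_{j,i}w_{j',k-i}$.

By partial fractions, $S_k$ is a combination with regular coefficients of powers $z_j^{-p}$, $p\le2k+2$. Hence $S_k\ll C\Phi_{2k+2}$. By induction and (5), the whole right side is $\ll C\Phi_{2k+11/2}$. Apply Lemma 2 with $s=2k+\frac32$. ∎

**Theorem 1.** *Assume the pole condition. Let $v_k$ solve (3), with holomorphic Cauchy data satisfying*
$$|\partial_x^nv_k(x_0,t)|\le C(2k)!\,d^{-2k}\qquad(n\le3,\ k\ge1,\ |T|\le\tau).\tag{7}$$
*Then $v_k\ll M\Phi_{2k+2}$ with $M$ independent of $k$. As $k\to\infty$, uniformly in $n\ge4$,*
$$\partial_x^nv_k=-\Lambda\,(2k+n+1)!\,\Big[\sum_{j=1}^Jz_j^{-2k-n-2}+o\big(d^{-2k-n-2}\big)\Big]\quad\text{at }(x_0,t_0).\tag{8}$$
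*In particular,*
$$\limsup_{k\to\infty}\frac{d^{2k+6}\,|\partial_x^4v_k(x_0,t_0)|}{(2k+5)!}=J\Lambda.\tag{9}$$

*Proof.* Shrink $\tau$ if necessary. By (7) and Cauchy's estimates, the derivatives $\partial_x^n\partial_t^mv_k(0)$ with $n\le3$ are bounded by those of $C_1\Phi_{2k+2}$, with $C_1$ independent of $k$.

Let $\beta_k$ be the least number $\ge C_1$ such that $v_k\ll\beta_k\Phi_{2k+2}$. It is finite by Lemma 3. From (3), (5) and (R),
$$\partial_x^4v_k-\partial_x^6v_{k-1}\ll e_k\Phi_{2k+6},\qquad e_k=\frac{C\beta_k}{k^2}+\sum_{i=0}^kB(2i+2,2k-2i+2)\beta_i\beta_{k-i}.\tag{10}$$
Therefore $\beta_k\le\beta_{k-1}+e_k$. Lemma 1 applies to $A_k=(2k+1)!\beta_k$ and shows that $\beta_k\le M$.

The two end terms of the sum in (10) are now $O(k^{-2})$. Each of the others is at most $M^2B(4,2k)=O(k^{-4})$. So $e_k=O(k^{-2})$.

Write $b_{n,k}=\partial_x^nv_k(x_0,t_0)$ and $N=2k+n$. For $n\ge4$, (10) gives
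$$|b_{n,k}-b_{n+2,k-1}|\le e_k(N+1)!\,d^{-N-2}.$$
This step preserves $N$, so we may sum it down to any fixed order $K$ with $1\le K<k$:
$$|b_{n,k}-b_{N-2K,K}|\le\frac CK(N+1)!\,d^{-N-2}.$$
By Lemma 3,
$$b_{N-2K,K}=-\Lambda_K(N+1)!\sum_jz_j^{-N-2}+O_K\big(\Gamma(N+\tfrac32)d^{-N}\big).$$
Since $\Gamma(N+\frac32)=o((N+1)!)$, letting first $k\to\infty$ and then $K\to\infty$ proves (8).

The numbers $d/z_j$ have modulus one. By Dirichlet's approximation theorem, their $(2k+6)$th powers tend to $1$ simultaneously along a subsequence. This gives (9). ∎

The proof applies to formal power series in $X,T$. In particular, zero Cauchy data for $k\ge1$ are admissible and give functions $v_k$ holomorphic on $|X|+\kappa|T|<d$.

*Remark.* Formula (8) also holds for $u_k/(\mu(1-\theta))^k$. Indeed, after $n$ differentiations, the term $j=k-i$ of (4), $i\ge1$, is at most $MC^i/(i!\,k)$ times $|\mu(1-\theta)|^k(N+1)!\,d^{-N-2}$. These terms sum to a relative error $O(1/k)$. Thus $\theta$ enters the late terms only through the factor $(1-\theta)^k$.

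### 3.2 Leading terms of convergent series

We use the following theorem of Domrin [15, 16]; see also [17].

> A solution of the Boussinesq equation $\mathcal H_0(v_0)=0$ that is holomorphic near $(x_0,t_0)$ extends meromorphically to $\mathbb C\times\Delta$ for some disc $\Delta$ about $t_0$.

**Lemma 4.** *Let $v_0$ be a holomorphic solution of $\mathcal H_0(v_0)=0$ on a domain $\Omega$, with $\partial_x^3v_0\not\equiv0$. Then every nonempty open subset of $\Omega$ contains a point at which the pole condition holds with $J\ge1$.*

*Proof.* Take a small bidisc $D\times\Delta$ in the subset, centered at $(x_0,t_0)$, and extend $v_0$ to $\mathbb C\times\Delta$.

Suppose first that there are no poles. Integrating the equation twice from $x_0$ gives
$$v_0^2=-\partial_x^2v_0-\partial_x^{-2}\partial_t^2v_0+\alpha(t)+\beta(t)X.$$
Fix $\tau$ smaller than the radius of $\Delta$. For $r\ge1$, let $S(\sigma)$ be the maximum of $|v_0|$ on $|X|\le\sigma r$, $|T|\le\sigma\tau$. For $\frac12\le\sigma<\sigma'\le1$, Cauchy's estimates give
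$$S(\sigma)^2\le \frac{Cr^2S(\sigma')}{(\sigma'-\sigma)^2}+Cr,\qquad\text{hence}\qquad S(\sigma)\le\frac18S(\sigma')+\frac{Cr^2}{(\sigma'-\sigma)^2},$$
with $C$ independent of $r$. Iteration along $\sigma_n=1-2^{-n}$ yields $S(\frac12)\le Cr^2$. By Liouville's theorem $\partial_x^3v_0=0$, which was excluded.

The polar set is therefore a nonempty analytic curve. It has no component $t=\text{const}$, because $v_0$ is holomorphic on $D\times\Delta$. So its projection to $\Delta$ contains an open set. For all but countably many $t$ in that set, the curve is a smooth graph $x=\chi(t)$ near each of its points over $t$. Move $t_0$ to such a value.

Near a pole, write $v_0=\sum_{n\ge-p}\alpha_n(t)z^n$ with $z=\chi(t)-x$ and $\alpha_{-p}\not\equiv0$. Since $\partial_t^2v_0=O(z^{-p-2})$, the leading balance forces $p=2$ and $120\alpha_{-2}+20\alpha_{-2}^2=0$. Thus $\alpha_{-2}=-6$. The coefficient of $z^{-5}$ then gives $-120\alpha_{-1}=0$.

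The pole condition now holds, with $d$ the distance from $x_0$ to the nearest pole on the line $t=t_0$. ∎

**Theorem 2.** *Let $u_0$ be a holomorphic solution of (1) with $\mu=0$ on a domain $\Omega\subset\mathbb C^2$. For every $\mu\ne0$ and $\theta\ne1$, the following are equivalent.*

*(a) Some homotopy series with leading term $u_0$ converges, for some $q\neq0$, on a nonempty open subset of $\Omega$.*

*(b) Some homotopy series with leading term $u_0$ has subfactorial coefficients on a nonempty open subset of $\Omega$.*

*(c) $u_0$ is a polynomial of degree at most two in $x$.*

*Proof.* If (c) holds, then $u_0$ itself solves (1), and $u_k=0$ for $k\ge1$ gives (a). We saw in Section 2 that (a) implies (b).

Suppose (b) holds and (c) fails. Then $v_k$ is subfactorial on an open set. By Lemma 4, this set contains a point satisfying the pole condition with $J\ge1$. Cauchy's estimates show that (7) holds there and that $\partial_x^4v_k(x_0,t_0)$ is subfactorial. This contradicts (9). ∎

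### 3.3 Homotopy series of Painlevé IV type

Put $\tilde t=t+C_2$, $\xi=(x+C_3)/\sqrt{\tilde t}$ and $v_k=\tilde t^{-k-1}Q_k(\xi)$. Equation (3) becomes
$$Q_k''''+\Big(\sum_{i=0}^kQ_iQ_{k-i}\Big)''+R_kQ_k=Q_{k-1}^{(6)},\tag{11}$$
where
$$R_k=\tfrac14\xi^2\partial_\xi^2+\tfrac14(4k+7)\xi\partial_\xi+(k+1)(k+2).$$
This operator satisfies (R), by the last rule in (5).

With $p=q/(\tilde t-\theta tq)$ we have $\nu/\tilde t=\mu(1-\theta)p/(1-\theta C_2p)$. Hence
$$u=-\frac t{2\tilde t}+\frac1{\tilde t}\sum_{k\ge0}P_k(\xi)\,p^k.\tag{12}$$
Here $P_0=Q_0-C_2/2$, and $P_k$ is obtained from the $Q_j$ by (4) with $\theta^{k-j}$ replaced by $(\theta C_2)^{k-j}$. This derives at all orders the form of series given in [1].

Substitution shows that the only solutions $Q_0$ of degree at most two are $0$ and $-\xi^2/2+\text{const}$.

**Theorem 3.** *Let $Q_k$ solve (11), either with the above $R_k$ or with $R_k=c^2\partial_\xi^2$, and with arbitrary integration constants. Suppose $Q_0$ is not a polynomial of degree at most two. Let $\xi_0$ be any point at which $Q_0$ is holomorphic, and let $d$ be its distance to the nearest pole of $Q_0$. Then $d<\infty$ and*
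$$\limsup_{k\to\infty}\ \frac{d^{2k}}{(2k)!}\max_{n\le4}|Q_k^{(n)}(\xi_0)|=\infty.\tag{13}$$
*Moreover, $Q_k$ is subfactorial on no interval. Hence the corresponding homotopy series converges on no interval, for any $\theta\ne1$, $\mu\ne0$ and $q\ne0$.*

*Proof.* In both cases $Q_0$ defines a solution of the Boussinesq equation; the second case is $v_0=Q_0(x+ct)$. By Domrin's theorem and the proof of Lemma 4, $Q_0$ is meromorphic on $\mathbb C$ and has a pole. Every principal part is $-6(\xi-\xi_j)^{-2}$. So the pole condition holds at $\xi_0$ with $J\ge1$.

If the limit superior in (13) were finite, then (7) would hold, and (9) would give a contradiction.

Now suppose $Q_k$ is subfactorial in the norm of $C^l(I)$, where $I$ is a compact interval and $l\ge0$. Integrate (11) four times, and remove the derivatives in $R_kQ_k$ by parts. This gives
$$Q_{k-1}''=F_k+\text{a cubic polynomial},$$
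with $F_k$ subfactorial in $C^l(I)$.

Then $Q_{k-1}-\partial_\xi^{-2}F_k$ is a polynomial of degree at most five. It is subfactorial in $C^0(I)$, and therefore in every norm. So $Q_k$ is subfactorial in $C^{l+2}(I)$. Starting from $l=0$, two such steps contradict (13).

The last assertion, which includes (12), follows from the comments after Definition 2. ∎

### 3.4 Homotopy series of traveling wave form

For $v_k=Q_k(\xi)$ with $\xi=x+ct$, equation (3) is (11) with $R_k=c^2\partial_\xi^2$. The only solutions $Q_0$ of degree at most two are constants. Theorem 3 therefore covers every nonconstant traveling wave.

For the solitary wave in [1], $u_k=P_k$ is a polynomial of degree $2k+2$ in $\tanh(a\xi+b)$, with $a\neq0$ and $b$ real. Comparing the most singular terms at a pole with (6) shows that its top coefficient is
$$-(2k+1)!\,\Lambda_k\,a^{2k+2}\big(\mu(1-\theta)\big)^k.\tag{14}$$
For $k=1,2,3$ this reproduces the coefficients $d_{1,4}$, $d_{2,6}$, $d_{3,8}$ listed in [1].

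Pólya's inequality [18] states that a monic polynomial of degree $n$ has modulus at most $\eta$ on a real set of measure at most $4\eta^{1/n}$. By (14), the real values of $\tanh(a\xi+b)$ at which $|P_k|\le1$ form a set of measure $O(1/k)$. Hence the set on which $P_k\to0$ has measure zero. This series thus diverges at almost every real $\xi$, whatever its free constants.

*Remark.* The quantity $(2k)!\,|\mu(1-\theta)|^kd^{-2k}$ decreases until $2k\approx d\,|\mu(1-\theta)|^{-1/2}$. Taking $\theta$ close to $1$ only postpones its growth, which is consistent with the three-term plots in [1].

### 3.5 A convergent homotopy model

Let $v_0$ be any holomorphic solution of the Boussinesq equation near $(x_0,t_0)$. Choose $d$ and $v_k$ as in Theorem 1; $J=0$ and zero Cauchy data are allowed.

Put $h=|\mu|^{1/2}$. Let $N$ be the largest integer with $2N+1\le d/h$, and set $N=0$ if $h>d$. We replace (2) by
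$$\mathcal A(v)=(1-q)\mathcal A(V),\qquad V=\sum_{k=0}^N\mu^kv_k,\tag{15}$$
with $\partial_x^n(v-V)=0$ on $x=x_0$ for $n\le5$.

This is the classical Newton homotopy [19], started from a least-term truncation. Exponential accuracy of such truncations is known for ordinary differential equations [20, 21]. The truncation residual is also used as a perturbation, for a linear equation, in [22].

The terms of $v=V+\sum_{j\ge1}y_jq^j$ solve the linear problems
$$\mathcal A'(V)y_1=-\mathcal A(V),\qquad \mathcal A'(V)y_j=-\partial_x^2\sum_{i=1}^{j-1}y_iy_{j-i}\quad(j\ge2),$$
with zero Cauchy data. Write $D_\delta=\{|X|+\kappa|T|<\delta\}$.

**Theorem 4.** *Let $0<\delta<d/13$.*

*(i) There is $h_0>0$ such that, for all complex $\mu$ with $0<h\le h_0$,*
$$\sup_{D_\delta}|y_j|\le2\exp\Big(-\frac{j(d-13\delta)}h\Big)\qquad(j\ge1).$$

*(ii) There is $\delta_0>0$ such that, for every $\mu\ne0$, the series $V-\frac12+\sum_jy_j$ converges uniformly on $D_{\delta_0}$ to an exact solution of (1).*

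*(iii) If $J\ge1$, the constant $d$ in (i) cannot be increased. More precisely, along a sequence $h\to0$, every holomorphic solution of $\mathcal A(v)=0$ on $D_\delta$ satisfies $\sup_{D_\delta}|v-V|\ge e^{-d/h}$.*

*Proof.* (i) By (3),
$$\mathcal A(V)=-\mu^{N+1}\partial_x^6v_N+\partial_x^2\sum_{i,j\le N<i+j}\mu^{i+j}v_iv_j.\tag{16}$$
Put $d'=d-2\delta$, $\omega_k=(2k+1)!(h/d')^{2k}$ and $\gamma=d/(ed')<\frac12$. For $k\le N$, Stirling's formula gives $\omega_k\le C(k+1)^{3/2}\gamma^{2k}$.

Evaluate the majorants from Theorem 1 at $Z=2\delta$. The majorant of $V$ is at most $C\sum_{k\le N}\omega_k\le C$. That of (16) is at most
$$Ch^2N^6\omega_N+CN^2\sum_{i,j\le N<i+j}\omega_i\omega_j\le CN^7\gamma^{2N}\le E:=Ch^{-7}e^{-(d-4\delta)/h}.$$
The last step uses $2N>d/h-3$ and $\log(d/d')\le4\delta/d$. Consequently
$$V\ll \frac C{1-Z/(2\delta)},\qquad \mathcal A(V)\ll \frac E{1-Z/(2\delta)}.$$

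Let $S=8\delta/h$, and define
$$W(Z)=\sum_{\ell\ge0}\frac{\psi_\ell}{(\ell+1)^2}\Big(\frac Z\delta\Big)^\ell,\qquad \psi_\ell=e^{-S}\max_{i\le\ell}\frac{S^i}{i!}.$$
The sequence $\psi_\ell$ is nondecreasing and lies in $[e^{-S},1]$. It also satisfies $\psi_{\ell+1}\ge S\psi_\ell/(\ell+1)$. These facts give, with $C$ independent of $h$,
$$W\ll\tfrac h2W',\qquad W^2\ll CW,\qquad VW\ll CW,\qquad \mathcal A(V)\ll CEe^SW.$$

For $y=v-V$, equation (15) reads
$$\mu\,\partial_x^6y=\partial_x^4y+\partial_t^2y+\partial_x^2(2Vy+y^2)+q\mathcal A(V).\tag{17}$$
Let $|q|\le\rho:=(Ee^S)^{-1}$. When $y$ is replaced by $W$, the right side is majorized by
$$W''''+CW''+CW\ll\big(\tfrac14h^2+Ch^4\big)W^{(6)}\ll h^2W^{(6)}$$
for small $h$. Induction on the total order of the derivatives therefore gives $y\ll W$.

The Taylor coefficients of $y$ are polynomials in $q$ that vanish at $q=0$, and $W(\delta)<2$. So $y$ is holomorphic and bounded by $2$ on $D_\delta\times\{|q|<\rho\}$. Cauchy's estimate gives $|y_j|\le2\rho^{-j}$. For small $h$,
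$$\rho^{-1}=Ch^{-7}e^{-(d-12\delta)/h}\le e^{-(d-13\delta)/h}.$$

(ii) For $h\le h_0$, use (i). For $h\ge h_0$, the order $N$ is bounded, and $N=0$ unless $h\le d/3$. Thus $V$ is bounded on $D_{d/2}$ uniformly in $\mu$.

After division by $\mu$, (17) is a Cauchy–Kovalevskaya problem. Its coefficients have one majorant for all $h\ge h_0$ and $|q|\le2$. Its solution is therefore bounded and holomorphic in $(x,t,q)$ for $|q|<2$ and $(x,t)$ in a fixed neighborhood of $(x_0,t_0)$. At $q=1$, (15) is $\mathcal A(v)=0$.

(iii) By Dirichlet's theorem, $|\sum_j(d/z_j)^{2N+8}|\ge\frac12$ at $(x_0,t_0)$ for infinitely many $N$. For these $N$, take $h=d/(2N+1)$, and redefine $\omega_k=(2k+1)!(h/d)^{2k}$.

The ratios $\omega_k/\omega_{k-1}$ increase and are at most $1$ for $k\le N$. Hence $\omega_i\omega_j\le\omega_1\omega_N$ whenever $i,j\le N<i+j$. At $(x_0,t_0)$, the sum in (16) therefore contributes $O(h^2N^4\omega_N)$.

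By (8), the first term of (16) has modulus at least $c\,h^2N^6\omega_N$, with $c>0$. Since $\omega_N\ge e^{-d/h}$, for large $N$ and some $c'>0$ we get
$$|\mathcal A(V)(x_0,t_0)|\ge c'h^{-4}e^{-d/h}.$$
If $\mathcal A(v)=0$ and $|v-V|\le e^{-d/h}$ on $D_\delta$, then Cauchy's estimates give $|\mathcal A(V)(x_0,t_0)|\le Ce^{-d/h}$. This is impossible for small $h$. ∎

## 4 Summary and discussion

The homotopy model of [1] has a convergent series with leading term $u_0$ exactly when $u_0$ is at most quadratic in $x$. Otherwise the poles of $u_0$ force factorial growth. Under (7) this growth has the form (8), with the same constant $\Lambda$ for solitary waves, elliptic waves, Painlevé transcendents and solutions with no symmetry.

The auxiliary parameter changes the late terms only by a geometric factor. The classification also holds if $\nu(q)$ in (2) is replaced by any holomorphic function with $\nu(0)=0$ and $\nu'(0)\ne0$, since such changes of variable preserve subfactorial growth. Adding further auxiliary parameters in this way cannot restore convergence.

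The divergent series still determines exact solutions. Its least-term truncation starts the homotopy (15), which converges for every $\mu\ne0$ on a neighborhood independent of $\mu$. For small $\mu$, the accuracy of the truncation is fixed by the distance to the nearest pole.

Two questions remain open here. When $u_0$ is quadratic in $x$, we have exhibited one convergent series but have not classified all of them. Theorem 4 is local, and it does not assert that its solutions extend to the whole real line.

## References

[1] X. Jiao, Y. Gao, S. Y. Lou, Approximate homotopy symmetry method and homotopy series solutions to the six-order Boussinesq equation, arXiv:0903.2703.

[2] V. A. Baikov, R. K. Gazizov, N. H. Ibragimov, Mat. Sb. 136 (1988) 435.

[3] W. I. Fushchich, W. M. Shtelen, J. Phys. A 22 (1989) L887.

[4] S. J. Liao, *Beyond Perturbation*, Chapman & Hall/CRC, 2003.

[5] X. Jiao, R. Yao, S. Y. Lou, J. Math. Phys. 49 (2008) 093505.

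[6] Z.-Y. Zhang, Approximate homotopy series solutions of perturbed PDEs via approximate symmetry method, arXiv:1112.4225.

[7] Y. Pomeau, A. Ramani, B. Grammaticos, Physica D 31 (1988) 127.

[8] R. Grimshaw, N. Joshi, SIAM J. Appl. Math. 55 (1995) 124.

[9] P. Daripa, R. K. Dash, Math. Comput. Simulation 55 (2001) 393.

[10] S. J. Chapman, J. R. King, K. L. Adams, Proc. R. Soc. Lond. A 454 (1998) 2733.

[11] C. J. Amick, J. B. McLeod, Stability Appl. Anal. Contin. Media 1 (1991) 127.

[12] W. Eckhaus, SIAM J. Math. Anal. 23 (1992) 1269.

[13] A. Tovbis, D. Pelinovsky, Nonlinearity 19 (2006) 2277.

[14] R. Barrio, V. Gelfreich, J. T. Lázaro, J. R. Pacha, Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation, arXiv:2611.18102.

[15] A. V. Domrin, Meromorphic extension of solutions of soliton equations, Izv. Math. 74 (2010) 461.

[16] A. V. Domrin, Local inverse scattering, in *Geometric Methods in Physics*, Birkhäuser, 2016.

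[17] A. V. Domrin, M. A. Shumkin, B. I. Suleimanov, Meromorphy of solutions for a wide class of ordinary differential equations of Painlevé type, arXiv:2110.09858.

[18] G. Pólya, Sitzungsber. Preuss. Akad. Wiss. Berlin (1928) 228.

[19] E. L. Allgower, K. Georg, *Numerical Continuation Methods*, Springer, 1990.

[20] O. Costin, M. D. Kruskal, On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing, arXiv:math/0608410.

[21] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, Y. Sibuya, J. Reine Angew. Math. 518 (2000) 95.

[22] A unified approach to asymptotics beyond all orders: I. Renormalizing the rainbow, arXiv:2612.38185.
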